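\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\seg}{[\![0,1]\!]}
\newcommand{\hel}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Linear isoperimetric inequality]{A short proof of the linear isoperimetric inequality\\ in compact subanalytic sets}
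\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric inequality, integral and normal currents, subanalytic sets, Lipschitz homotopy}
\subjclass[2020]{Primary 49Q15, 32B20; Secondary 49Q20}

\begin{abstract}
A theorem of De Pauw and Hardt states that an integral cycle which bounds in a compact subanalytic set $A$ has a filling in $A$ whose mass is at most a constant times its own. We give a short proof. Composing finitely many of Valette's local contractions, we build a Lipschitz homotopy that keeps $A$ inside itself and carries a neighborhood of $A$ into $A$. The inequality then follows from one use of the deformation theorem and one use of the homotopy formula, with no Lipschitz stratification, slicing, or induction on dimension. The method also treats normal currents and subanalytic pairs. Finally, we determine the complete normed Abelian coefficient groups for which the inequality holds. Contrary to what has been asserted, it fails for some of them.
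\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A\subset\Rn$ be a compact smooth submanifold or, more generally, a compact set onto which some neighborhood $W$ retracts by a Lipschitz map $f$. Let $T$ be a $k$ dimensional integral cycle that bounds in $A$. The classical method of \textsc{H.~Federer and W.H.~Fleming} \cite{FF} for finding a small filling of $T$ has two steps.
\begin{enumerate}
\item[(A)] Fill $T$ in $W$, with control of the mass, by means of the deformation theorem.
\item[(B)] Push this filling into $A$ by $f$. Its boundary does not change, since $f_\#T=T$.
\end{enumerate}
For $k\geq1$ one obtains a filling of mass at most $\bc(A)\bM(T)^{(k+1)/k}$.

A single singular point can rule out step (B). The following example is taken from \cite{DH}. On the surface $x^2+y^2=z^{2\nu}$, $0\leq z\leq1$, where $\nu\geq2$ is an integer, the circle at height $h$ has length $2\pi h^\nu$. It spans a flat disk of area $\pi h^{2\nu}$ in $\R^3$, but its only filling in the surface has area of order $h^{\nu+1}$. Thus there is no Lipschitz retraction, and no exponent greater than $1$ serves for all $\nu$. The exponent $1$ does serve, by the following result of \textsc{Th.~De Pauw and R.~Hardt} \cite{DH}. Here $\bI_k(A)$ is the group of $k$ dimensional integral currents of $\Rn$ supported in $A$.

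\begin{Theorem*}
To each compact subanalytic set $A\subset\Rn$ corresponds a constant $\bc(A)>0$ such that, whenever $k\geq0$ and $S_0\in\bI_{k+1}(A)$, some $S\in\bI_{k+1}(A)$ satisfies
\[
\partial S=\partial S_0\qquad\text{and}\qquad \bM(S)\leq\bc(A)\,\bM(\partial S).
\]
\end{Theorem*}

The argument in \cite{DH} starts from a local theorem of \textsc{G.~Valette} \cite{VAL}: small balls in $A$ admit Lipschitz contractions. The work lies in passing from local to global. There the boundary is moved out of one ball after another, by slicing with spheres and filling the slices by induction on $\dim A$. Since the radii depend on the current, the inductive constants must be uniform over families of links, and this requires the Lipschitz stratifications of \textsc{A.~Parusi\'nski} \cite{PAR}.

We start from the same local theorem, which we quote without proof, and replace everything else. The point is that step (B) does not need a retraction. It is enough to have a Lipschitz map $f:W\to A$ whose restriction to $A$ is joined to the identity by a Lipschitz homotopy $F$ within $A$. If $S_1$ fills $T$ in $W$, then
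\[
f_\#S_1-F_\#(\seg\times T)
\]
fills $T$ in $A$. The mass of the second term is at most a constant times $\bM(T)$, which accounts for the exponent $1$. We obtain $F$ in \ref{homotopy} as an explicit composition of local contractions, chosen once and for all, independently of $T$.

Step (A), recalled in \S\ref{sec.fill}, is standard. The construction of $F$ borrows two classical devices. One is the use of nested radii, familiar from the theorem of \textsc{K.~Borsuk} \cite{BOR} that finite dimensional, locally contractible compacta are neighborhood retracts. The other is the splitting of a cover into disjoint families, as in dimension theory. In the Lipschitz category, \textsc{A.~Mitsuishi and T.~Yamaguchi} \cite{MY} prove a nerve theorem for covers all of whose nonempty intersections are Lipschitz contractible; we need no information about intersections. For normal currents in certain locally Lipschitz contractible spaces, \textsc{P.~Pankka and E.~Soultanis} \cite{PS} deduce a filling inequality from the finite dimensionality of homology.

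In \S\ref{sec.ext} we recover the versions of the Theorem for normal currents and for pairs $B\subset A$. We also examine the assertion of \cite[5.2]{DH} that $\Z$ may be replaced by any complete normed Abelian group. This turns out to be false, already when $A$ is a projective plane. We prove the inequality under a condition on the group that is both necessary and sufficient.

We follow the notation of \cite{GMT}; in particular $\bU(x,r)$ is an open ball. The letter $\bc$ stands for constants that may change from one occurrence to the next but never depend on the currents involved.

\section{Filling in a Neighborhood}\label{sec.fill}

We use the deformation theorem in the following form. It results from \cite[4.2.9]{GMT} on choosing a fine grid and taking boundaries in the decomposition $S_0=P+Q+\partial R$.

\begin{Theorem}\label{deformation}
For each $\veps>0$ there are a cubical grid in $\Rn$ and a constant $\gamma$ as follows. Given $0\leq k<n$ and $S_0\in\bI_{k+1}(\Rn)$, there exist an integer combination $P$ of oriented $k+1$ dimensional faces of the grid and a current $Q\in\bI_{k+1}(\Rn)$, both supported within distance $\veps$ of $\spt S_0$, such that
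\[
\partial S_0=\partial P+\partial Q\qquad\text{and}\qquad\bM(\partial P)+\bM(Q)\leq\gamma\,\bM(\partial S_0).
\]
\end{Theorem}

\begin{Proposition}\label{fill}
Let $A\subset W\subset\Rn$, with $A$ compact and $W$ open and bounded. There is a constant $\bc$ such that, for all $k\geq0$ and $S_0\in\bI_{k+1}(A)$, some $S_1\in\bI_{k+1}(W)$ satisfies $\partial S_1=\partial S_0$ and $\bM(S_1)\leq\bc\,\bM(\partial S_0)$.
\end{Proposition}

\begin{proof}
As $S_0=0$ when $k\geq n$, it suffices to treat each $k<n$ separately. Apply \ref{deformation} with $\veps<\dist(A,\Rn\setminus W)$. Let $\calC_k$ be the free Abelian group generated by the finitely many $k$ dimensional faces of the grid that lie in $W$. Thus $P\in\calC_{k+1}$.

Put $\partial:\calC_{k+1}\to\calC_k$ in Smith normal form. This gives bases $(P_i)$ of $\calC_{k+1}$ and $(E_i)$ of $\calC_k$, and positive integers $d_1,\dots,d_\ell$, such that $\partial P_i=d_iE_i$ for $i\leq\ell$ and $\partial P_i=0$ for $i>\ell$. A change of basis is given by a fixed integer matrix with an integer inverse. Hence the mass of a chain is comparable to the sum of the absolute values of its coordinates in these bases. Write $P=\sum_ig_iP_i$ and let $P'=\sum_{i\leq\ell}g_iP_i$. Then $\partial P'=\partial P$ and
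\begin{equation}\label{smith}
\bM(P')\leq\bc\sum_{i\leq\ell}|g_i|\leq\bc\sum_{i\leq\ell}|d_ig_i|\leq\bc\,\bM(\partial P).
\end{equation}
Take $S_1=P'+Q$.
\end{proof}

\section{Deforming a Neighborhood into a Subanalytic Set}\label{sec.hom}

In this section $A\subset\Rn$ is nonempty, compact and subanalytic. The only fact from subanalytic geometry needed for the Theorem is the following one, due to \textsc{G.~Valette} \cite[Theorem 2.3.1]{VAL}.

\begin{Theorem}\label{valette}
Let $a\in A$. If $\rho>0$ is small enough and $K=A\cap\bU(a,\rho)$, then there is a Lipschitz map $h:[0,1]\times K\to K$ with $h(0,x)=x$ and $h(1,x)=a$ for all $x\in K$.
\end{Theorem}

By a \textbf{contraction of $\Rn$} we mean a locally Lipschitz map $H:[0,1]\times\Rn\to\Rn$ such that $H(0,\cdot)$ is the identity and $H(1,\cdot)$ is constant.

\begin{Corollary}\label{uniform}
For each $\veps>0$ there is $0<\delta\leq\veps$ such that, for every ball $\bU(v,\delta)$ meeting $A$, some contraction of $\Rn$ maps $[0,1]\times(A\cap\bU(v,\delta))$ into $A\cap\bU(v,\veps)$.
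\end{Corollary}

\begin{proof}
Cover $A$ by sets $K$ as in \ref{valette}, with $\rho\leq\veps/3$. By Lebesgue's covering lemma there is $0<\delta\leq\veps/3$ such that each nonempty set $A\cap\bU(v,\delta)$ lies in one of them. This $K$ is then contained in $\bU(v,\veps)$. Extend the corresponding $h$ to a Lipschitz map $[0,1]\times\Rn\to\Rn$, and put
\[
H(t,y)=h(t,y)+(1-t)\bigl(y-h(0,y)\bigr)+t\bigl(a-h(1,y)\bigr).
\]
Then $H$ is a contraction of $\Rn$, and it agrees with $h$ on $[0,1]\times K$.
\end{proof}

We now perform such contractions one after another, each with a cutoff. The cutoffs are evaluated at the \textit{initial} position of the moving point. This keeps the number of moves of any one point below a bound depending only on $n$.

\begin{Proposition}\label{homotopy}
There exist a bounded open set $W\supset A$ and a locally Lipschitz map $F:[0,1]\times\Rn\to\Rn$ such that
\[
F(0,\cdot)=\mathrm{id},\qquad F([0,1]\times A)\subset A,\qquad F(\{1\}\times W)\subset A.
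\]
\end{Proposition}

\begin{proof}
\textit{Radii.} Let $m=2^n$ and $r_m=1$. For $j=m,\dots,1$ in turn, let $2r_{j-1}$ be the number $\delta$ that \ref{uniform} associates with $\veps=r_j/2$. Note that $0<r_{j-1}\leq r_j/4$. Put
\[
\eta=r_0/\sqrt n\qquad\text{and}\qquad W=\{x:\dist(x,A)<\eta/2\}.
\]

\textit{Cubes.} For $v\in\eta\Z^n$ consider the open cube $\{x:|x-v|_\infty<\eta\}\subset\bU(v,r_0)$. Give it one of the colors $1,\dots,m$, according to the class of $v/\eta$ modulo $2\Z^n$. Distinct cubes of the same color are disjoint. List the cubes that meet $A$ as $C_1,\dots,C_N$, in order of nondecreasing color, and call their centers $v_1,\dots,v_N$. Choose Lipschitz functions $\chi_i:\Rn\to[0,1]$ that vanish outside $C_i$ and equal $1$ where $|x-v_i|_\infty\leq\eta/2$. If $C_i$ has color $j$, use \ref{uniform} to choose a contraction $H_i$ of $\Rn$ with
\begin{equation}\label{Hi}
H_i\bigl([0,1]\times(A\cap\bU(v_i,2r_{j-1}))\bigr)\subset A\cap\bU(v_i,r_j/2).
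\end{equation}

\textit{The homotopy.} Define $F=F_N$, where
\[
F_0(t,x)=x,\qquad F_i(t,x)=H_i\bigl(t\chi_i(x),F_{i-1}(t,x)\bigr)\quad\text{for }i=1,\dots,N.
\]
This is a composition of locally Lipschitz maps, and $F(0,x)=x$.

\textit{The inclusions.} Fix $(t,x)$. Write $y_i=F_i(t,x)$ and $A_j=A\cap\bU(x,r_j)$, so that $A_0\subset A_1\subset\dots\subset A_m$. Call step $i$ \textit{active} if $x\in C_i$. At an inactive step $y_i=y_{i-1}$, and the colors of the active steps increase strictly. If step $i$ is active and has color $j$, then $|x-v_i|<r_0$, whence
\[
A_{j-1}\subset A\cap\bU(v_i,2r_{j-1})\qquad\text{and}\qquad A\cap\bU(v_i,r_j/2)\subset A_j.
\]
For such a step, \eqref{Hi} therefore gives:
\begin{enumerate}
\item[(a)] if $y_{i-1}\in A_{j-1}$, then $y_i\in A_j$;
\item[(b)] if $t\chi_i(x)=1$, then $y_i\in A_j$, wherever $y_{i-1}$ may be.
\end{enumerate}
For (b), note that $y_i$ is the constant value of $H_i(1,\cdot)$, which may be computed at a point of the nonempty set $A\cap C_i\subset\bU(v_i,2r_{j-1})$.

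If $x\in A$, then $y_0\in A_0$. Applying (a) at each active step, we get $y_N\in A$.

If $t=1$ and $x\in W$, pick $v\in\eta\Z^n$ with $|x-v|_\infty\leq\eta/2$. The cube centered at $v$ meets $A$, so $v=v_i$ for some $i$, and $\chi_i(x)=1$. Applying (b) at step $i$ and (a) at each later active step, we again get $y_N\in A$.
\end{proof}

\section{Proof of the Theorem}\label{sec.proof}

\begin{proof}
We may assume $A\neq\emptyset$. Take $W$ and $F$ from \ref{homotopy} and put $f=F(1,\cdot)$. Let $L\geq1$ be a Lipschitz constant for $F$ on the product of $[0,1]$ with a ball containing $W$.

Given $S_0\in\bI_{k+1}(A)$, let $T=\partial S_0$. By \ref{fill} there is $S_1\in\bI_{k+1}(W)$ with $\partial S_1=T$ and $\bM(S_1)\leq\bc\,\bM(T)$. Define
\[
S=f_\#S_1-F_\#(\seg\times T).
\]
This is an integral current. It is supported in $f(W)\cup F([0,1]\times A)\subset A$. As $T$ is a boundary, the homotopy formula \cite[4.1.9, 4.1.14]{GMT} gives
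\[
\partial S=f_\#T-(f_\#T-T)=T.
\]
Finally, $S=0$ if $k\geq n$, and otherwise
\[
\bM(S)\leq L^{k+1}\bigl(\bM(S_1)+\bM(T)\bigr)\leq L^n(\bc+1)\,\bM(T).\qedhere
\]
\end{proof}

\section{Extensions}\label{sec.ext}

\begin{Empty}[Normal currents]\label{normal}
Theorem \ref{deformation} holds for normal currents, with $P$ a real combination of faces \cite[4.2.9]{GMT}, and \eqref{smith} holds for real $g_i$. Thus the same proof shows that \textit{the Theorem is true with $\bN_{k+1}(A)$ in place of $\bI_{k+1}(A)$}.
\end{Empty}

\begin{Empty}[Coefficient groups]\label{groups}
Let $G$ be a complete normed Abelian group. By a \textit{chain} we mean here either a rectifiable $G$ chain with rectifiable boundary, or a flat $G$ chain of finite mass and finite boundary mass; fix one of the two meanings. Lipschitz images and the homotopy formula are available for such chains \cite{FLE,DH12}. So is Theorem \ref{deformation}, with coefficients in $G$ \cite[\S1]{WHI}. In that theorem $Q$ is swept out by $\partial S_0$, and is rectifiable when $\partial S_0$ is.

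\begin{Theorem*}
The linear isoperimetric inequality for chains with coefficients in $G$ holds in every compact subanalytic set $A$, with a constant $\bc(A,G)$, if and only if $G$ has the following property.
\begin{enumerate}
\item[(D)] For each integer $d\geq1$ there is $c_d$ such that, for every $g\in G$, some $g'\in G$ satisfies $dg'=dg$ and $|g'|\leq c_d|dg|$.
\end{enumerate}
\end{Theorem*}

\begin{proof}
Assume (D). Integer matrices act boundedly on finite powers of $G$, so the only step of our proof that needs a change is the middle inequality of \eqref{smith}. Choose $g_i'$ with $d_ig_i'=d_ig_i$ and $|g_i'|\leq c_{d_i}|d_ig_i|$, and use $P'=\sum_{i\leq\ell}g_i'P_i$.

Conversely, let $d\geq2$. Let $A$ be a finite simplicial complex in some $\Rn$ obtained by wrapping the boundary of a disk $d$ times around a circle $\Gamma$. The sum $\Delta$ of its triangles, oriented as in the disk, has $\partial\Delta=d\,\Gamma$. Let $S_0=g\Delta$, and let $S$ be a chain in $A$ with $\partial S=\partial S_0$. By the constancy theorem \cite{DH14}, $S$ has a constant coefficient on each open triangle. Nothing more is left of $S$, since a flat $2$ chain supported in the edges vanishes \cite{WHI}. The coefficients agree across the edges not in $\Gamma$, because $\partial S$ is supported in $\Gamma$. Hence $S=g'\Delta$ with $dg'=dg$. Since $\bM(S)=|g'|\operatorname{area}(A)$ and $\bM(\partial S)=|dg|\operatorname{length}(\Gamma)$, the inequality in $A$ gives (D) for this $d$.
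\end{proof}

Property (D) holds for $\Z$ and $\R/\Z$ with their usual norms, for Banach spaces, and for finite groups with any norm.
\end{Empty}

\begin{Empty}[A counterexample]\label{counter}
For $j\geq1$, norm $\Z/4\Z$ by $|0|_j=0$, $|2|_j=1$ and $|\pm1|_j=j$. Let $G=\bigoplus_{j\geq1}\Z/4\Z$, with $|g|=\sum_j|g_j|_j$. Nonzero elements have norm at least $1$, so $G$ is complete. If $g$ is the generator $1$ of the $j$th summand, then $|2g|=1$. Yet every $g'$ with $2g'=2g$ has an odd $j$th coordinate, so that $|g'|\geq j$. Thus (D) fails for $d=2$, and \textit{there is no linear isoperimetric inequality with coefficients in $G$ on a polyhedral projective plane}.

The statement of \cite[5.2]{DH} must therefore be restricted. The argument given for it has a gap in \cite[\S4.3]{DH}: the slices taken after the first step are treated as supported outside the balls already visited, whereas the construction ensures this only for their boundaries.
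\end{Empty}

\begin{Empty}[The relative inequality]\label{relative}
The relative version \cite[5.7]{DH} can be reduced to the Theorem by collapsing the subset to a point.

\begin{Theorem*}
Let $B\subset A\subset\Rn$ be compact subanalytic sets and $\Omega=\Rn\setminus B$. There is $\bc(A,B)>0$ such that, whenever $k\geq0$ and $S_0\in\bI_{k+1}(A)$, some $S\in\bI_{k+1}(A)$ satisfies
\[
(\partial S)\hel\Omega=(\partial S_0)\hel\Omega\qquad\text{and}\qquad\bM(S\hel\Omega)\leq\bc(A,B)\,\bM\bigl((\partial S_0)\hel\Omega\bigr).
\]
\end{Theorem*}

\begin{proof}
We may assume $B\neq\emptyset$. Let $u=\dist(\cdot,B)$. The maps $h$ of \ref{valette} can be chosen so that $h([0,1]\times(K\cap B))\subset B$. For $a\notin B$ take $K$ disjoint from $B$. For $a\in B$ this is part (1) of the statement $(\mathrm A_n)$ established in the proof of \cite[Theorem 2.3.1]{VAL}. With this choice, \eqref{Hi} also holds with $B$ in place of $A$. So does (a), and so does (b) when $C_i$ meets $B$. The last two paragraphs of the proof of \ref{homotopy} then show that $F$ and $f=F(1,\cdot)$ have the further properties
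\begin{equation}\label{pair}
F([0,1]\times B)\subset B\qquad\text{and}\qquad f(\{u<\eta/2\})\subset B.
\end{equation}

Let $T=\partial S_0$ and $\mu=\bM(T\hel\Omega)$. The map $\phi(x)=(u(x),u(x)x)\in\R\times\Rn$ is subanalytic and locally Lipschitz. It sends $B$ to $0$, and on $\Omega$ it has the left inverse $\psi(z_0,z)=z/z_0$. The current $\phi_\#(T\hel B)$ is supported at $0$. It vanishes if $k\geq1$, and if $k=0$ its mass is $|(T\hel B)(1)|=|(T\hel\Omega)(1)|\leq\mu$. Hence $\bM(\phi_\#T)\leq\bc\mu$. The Theorem, applied to the compact subanalytic set $\phi(A)$ and to $\phi_\#S_0$, yields $Y\in\bI_{k+1}(\phi(A))$ with $\partial Y=\phi_\#T$ and $\bM(Y)\leq\bc\mu$.

For almost every $s\in(\eta/4,\eta/2)$, the current $S_1=\psi_\#(Y\hel\{z_0>s\})$ belongs to $\bI_{k+1}(A)$ and has mass at most $\bc\mu$. Its boundary is $T\hel\{u>s\}$ plus a current supported in $\{u=s\}$. Thus $Z=T-\partial S_1$ is supported in $\{u\leq s\}$. As before, put
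\[
S=f_\#S_1-F_\#(\seg\times T)\in\bI_{k+1}(A).
\]
Then $\partial S=T-f_\#Z$. By \eqref{pair}, both $f_\#Z$ and $F_\#(\seg\times(T\hel B))$ are supported in $B$. Therefore $(\partial S)\hel\Omega=T\hel\Omega$ and $\bM(S\hel\Omega)\leq\bc\,(\bM(S_1)+\mu)\leq\bc\mu$.
\end{proof}

The same proof applies to normal currents.
\end{Empty}

\end{document}
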